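# Exact ground states with broken rotation symmetry in the fractional quantum Hall system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that electrons in the lowest Landau level can break rotation symmetry spontaneously while keeping translation symmetry and a fractional Hall conductance. For every odd $m\ge3$ and every $n\ge2$ we give a finite-range repulsion that is invariant under rotation by $2\pi/[n(m-1)]$. Its ground states on a large torus at filling $1/m$ are spanned exactly by the Musaelian–Joynt states in $n$ orientations. Every ground state has long-range orientational order and no Bragg peaks, and compression costs extensive energy. At filling 1/3 the simplest model is a four-body interaction with square symmetry, and its ground states are nematic. At 1/5 and 1/7 we obtain states with four- and six-fold axes. No screening or gap hypothesis is used.

PACS Nos. 73.43.-f, 73.43.Cd, 73.43.Nq

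Laughlin's fluid [1] has no preferred direction. Musaelian and Joynt [2] proposed that a quantum Hall fluid could choose one spontaneously without forming a crystal. They wrote down trial states with broken rotational symmetry (BRS), and their Monte Carlo energies favored these states in thick quantum wells. Later calculations did not confirm this instability in the lowest Landau level [3]. The idea itself has remained active, through field theories [4] and through the observation of anisotropic transport on a fractional plateau [5]. The best microscopic support comes from diagonalization of small systems and from variational energies [6,7], together with necessary conditions for a soft quadrupole mode [8]. Ji and Wang [9] recently showed that the BRS functions are zero modes of a two-body lattice interaction. That interaction already has the anisotropy of the state, so the symmetry is broken explicitly. To our knowledge, spontaneous BRS has not been proved in any one-component fractional quantum Hall fluid.

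Here we give such a proof, for an interaction designed for the purpose. The states of Ref. [2] become exact ground states, and their two defining properties, broken rotation symmetry and unbroken translation symmetry, become theorems.

Consider first filling 1/3, and set the magnetic length to one. The disc wavefunction of Ref. [2] is

$$
\prod_{i<j}z_{ij}(z_{ij}^2-\alpha^2)\;e^{-\sum_i|z_i|^2/4},\qquad z_{ij}=z_i-z_j. \tag{1}
$$

For real $\alpha$ it contains no horizontal pair of length $|\alpha|$, and for imaginary $\alpha$ no vertical pair. We assign an energy only when a horizontal pair and a vertical pair occur near each other. This rule has square symmetry, and either state satisfies it. We must show that nothing else does.

It is no harder to treat any odd $m=p+1\ge3$ and any number $n\ge2$ of orientations. Fix lengths $a,b>0$ and define the disjoint regular polygons

$$
S_s=\{a\,e^{2\pi i(s+nl)/np}:\ l=1,\dots,p\},\qquad s=1,\dots,n \pmod n .
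$$

Let $\psi(r)$ be the lowest-Landau-level field, and put

$$
B_\alpha(r)=\psi(r-\tfrac\alpha2)\psi(r+\tfrac\alpha2),\qquad D_s(r)=\sum_{\alpha\in S_s}B_\alpha^\dagger(r)B_\alpha(r).
$$

The Hamiltonian is

$$
H=\int d^2r\;:\prod_{s=1}^n\int_{|r_s-r|<b}d^2r_s\,D_s(r_s):\;, \tag{2}
$$

where the colons denote normal ordering. It is the projection of a nonnegative $2n$-body potential of finite range. The potential is invariant under all translations and under rotation by $2\pi/np$, which sends $D_s$ to $D_{s+1}$. The example above is $m=3$, $n=2$.

We place $N$ electrons on a square torus of side $L$ and area $A=2\pi N_\phi$, with arbitrary boundary twists, and write $\nu=N/N_\phi$. The Weierstrass function $\sigma$ of the period lattice has simple zeros at the periods $\omega$ and obeys

$$
\sigma(z+\omega)=\pm e^{\pi\bar\omega(z+\omega/2)/A}\sigma(z).
$$

Following the usual torus construction [10], we replace (1) by

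$$
\Psi_s=F_s(Z)\,\Delta\,P_s\,e^{-\sum_i|z_i|^2/4},\qquad
\Delta=\prod_{i<j}\sigma(z_{ij}),\qquad P_s=\prod_{i<j}\prod_{\alpha\in S_s}\sigma(z_{ij}-\alpha). \tag{3}
$$

Here $Z=\sum_i z_i$. At $\nu=1/m$, the factor $F_s$ ranges over the same $m$-dimensional space of theta functions as for the Laughlin state.

For a square $Q$ define

$$
Y_s(Q)=\frac1{|Q|}\int_Q D_s,\qquad \nu(Q)=\frac{2\pi}{|Q|}\int_Q\psi^\dagger\psi .
$$

We write $Y_s$ when $Q$ is the whole torus, and we set $\rho_q=\sum_je^{iq\cdot z_j}$.

**Theorem.** *Fix $m,n,a,b$ and $\delta>0$. There are constants $c,C>0$ such that the following hold for all sufficiently large $L$.*

*(A) At $\nu=1/m$ the ground states are exactly the sums $\sum_s\Psi_s$, and the degeneracy is $mn$. Each sector $s$ has twist-averaged Hall conductance $e^2/mh$.*

*(B) The ground-state energy is zero for $\nu\le1/m$, positive for $\nu>1/m$, and at least $cA$ for $\nu\ge1/m+\delta$.*

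*(C) For $1/(2m-1)+\delta\le\nu\le1/m$, every ground state has long-range orientational order:*

$$
\sum_s\big\langle(Y_s-Y_{s+1})^2\big\rangle\ge c. \tag{4}
$$

*In the state $\Psi_s$ at $\nu=1/m$, we have $\langle Y_s\rangle=0$ and $\langle Y_t\rangle\ge c$ for all $t\ne s$.*

*(D) At $\nu=1/m$, no ground state has Bragg peaks:*

$$
\max_{q\ne0}\ \langle|\rho_q|^2\rangle/N^2\le C(\ln N)^{-1/3}. \tag{5}
$$

The left side of (4) is the two-point function of the local order parameter $D_s-D_{s+1}$, averaged over all separations. This order parameter has zero mean in any state with the full symmetry of the potential.

Three standard facts will be used throughout.

1. A nonzero entire function with $f(z+\omega)=c_\omega e^{\pi d\bar\omega z/A}f(z)$ has exactly $d$ zeros per cell. We call $d$ its degree. One-electron wavefunctions have degree $N_\phi$.
2. About any point $z$, a wavefunction at $z+\zeta$ is a phase times $e^{-|\zeta|^2/4}$ times an entire function of $\zeta$.
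3. The anticommutator $\{\psi(r),\psi^\dagger(r')\}$ decays as a Gaussian, and its diagonal tends to $1/2\pi$. Thus $\|\psi(r)\|\le1$ for large $L$, and every correlation function of every state obeys $\rho^{(k)}\le1$.

We first find all states of zero energy. Write $\Psi=\Delta\, g\,e^{-\sum|z_i|^2/4}$, with $g$ symmetric and entire. Say that $g$ has property $(k)$ if it vanishes whenever $k$ disjoint pairs have separations in $S_1,\dots,S_k$ respectively. Property $(0)$ means $g=0$.

Since $\langle H\rangle$ is an integral of squares, $H\Psi=0$ exactly when $g$ vanishes for such sets of $n$ pairs lying close together. By analyticity this is equivalent to property $(n)$. Every $P_s$ has that property. For $N_\phi>mN$ we obtain zero modes by multiplying (3) by $\prod_i\sigma(z_i)^{N_\phi-mN}$, with $F_s$ chosen to fit the twists.

Now let $N_\phi\le mN$ and $N\ge2n(m+1)$. We claim that if $g$ has property $(k)$, then $g-F(Z)P_k$ has property $(k-1)$ for some admissible $F$, and that $F=0$ if $N_\phi<mN$.

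Call a *frame* $\Gamma$ a choice of $k-1$ disjoint pairs with specified separations in $S_1,\dots,S_{k-1}$. We use the same letter for the set of configurations with these separations. Particles outside the pairs are called free. The polygons are disjoint, so $P_k$ does not vanish identically on a frame, or on an intersection of frames that use different particles. Hence $h=g/P_k$ is meromorphic on these sets.

On $\Gamma$, property $(k)$ makes $g$ divisible by all factors of $P_k$ that join two free particles. Every pole of $h$ on $\Gamma$ therefore involves a particle of $\Gamma$. Take a second frame $\Gamma'$ on different particles, and fix generic pair centers $u$ and $u'$. On $\Gamma\cap\Gamma'$, a pole in a free coordinate would have to lie at a displacement in $S_k$ both from a particle of $\Gamma$ and from a particle of $\Gamma'$. This is impossible for generic $u,u'$. So $h$ is entire in the free coordinates.

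Under $z_i\to z_i+\omega$, the function $h$ is multiplied by

$$
\chi(\omega)\exp\Big\{\frac{\pi\bar\omega}{A}\Big[(N_\phi-mN)\big(z_i+\tfrac\omega2\big)+m\big(Z+\tfrac\omega2\big)\Big]\Big\}, \tag{6}
$$

where $\chi$ is a phase with $\chi(\omega)\chi(-\omega)=1$. Move two free particles to $z_i+t$ and $z_j-t$. By (6), $h$ has degree $2(N_\phi-mN)$ in $t$. If $N_\phi<mN$, it vanishes. If $N_\phi=mN$, it is doubly periodic in $t$ and hence constant. In either case

$$
h=F_{\Gamma\Gamma'}(Z;u,u')\quad\text{on }\Gamma\cap\Gamma'.
$$

A third frame on further particles gives $F_{\Gamma\Gamma'}(Z;u,u')=F_{\Gamma\Gamma''}(Z;u,u'')$, where $Z,u,u',u''$ vary independently. Thus $F_{\Gamma\Gamma'}$ depends neither on $u'$ nor on the separations in $\Gamma'$. The same holds for $u$ and $\Gamma$. By permutation symmetry there is a single function $F(Z)$, and (6) shows that it is admissible.

The remainder $g-FP_k$ vanishes on every $\Gamma\cap\Gamma'$. Restrict it to $\Gamma$ and divide by the factors of $P_k$ that join two free particles. The quotient is entire, and its degree in each free coordinate is

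$$
N_\phi-(N-1)-p(N-2k+1)\le1+p(2k-1)<N-4k. \tag{7}
$$

It vanishes when the pairs of any $\Gamma'$ are imposed on the free particles. Release the last pair of $\Gamma'$, whose separation is $\alpha$. As a function of one unpaired coordinate, the quotient vanishes at $z_j+\alpha$ for every other unpaired $j$. These are at least $N-4k$ zeros, so by (7) it vanishes identically. Releasing the remaining pairs one at a time shows that $g-FP_k=0$ on $\Gamma$. This proves the claim.

Descending from $k=n$ gives $g=\sum_sF_s(Z)P_s$ at $\nu=1/m$, and $g=0$ for $\nu>1/m$. We have found the ground space in (A) and proved the first two assertions of (B). In particular, the Laughlin state has positive energy.

Does the anisotropy survive in the thermodynamic limit? To show that it does, we prove that a dense state cannot avoid too many pair separations. Let $S$ be either $S_s$ or $S_s\cup S_t$. Put $\kappa=|S|+1$, and let $Y_S$ be $Y_s$ or $Y_s+Y_t$ accordingly. For every $\delta>0$ there is a $C_\delta$ such that, on all sufficiently large squares,

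$$
\nu(Q)\le\frac1\kappa+\delta+C_\delta\,Y_S(Q) \tag{8}
$$

as operators. For exact Laughlin-type zero modes, local density bounds were proved by Lieb, Rougerie and Yngvason [11]. We need a bound for all states, and we use the zero-counting idea behind sampling theorems for entire functions [12].

Both sides of (8) conserve $N$, so take a normalized $N$-electron state. Let $\mathbb E$ denote the average over $|\Psi|^2$, and let $\bar\nu=\langle\nu(Q)\rangle$. Cutting $Q$ into four if necessary, we may assume that its side $L_Q$ is at most $L/2$. Fix a large $R$ and take $L_Q\ge R^2$. For particle $i$, call $\lambda=z_j+\alpha$ a *marked point* if $j\ne i$ and $\alpha\in S\cup\{0\}$. Put

$$
\Phi_i=\sum_\lambda\varphi(z_i-\lambda),\qquad \varphi(z)=\max\{0,\ln(R/|z|)\}.
$$

The kernel $\varphi$ has integral $\pi R^2/2$ and Fourier transform $2\pi[1-J_0(qR)]/q^2\ge0$. Let $\tilde\varphi$ be $\varphi$ averaged twice over a unit disc. Its transform is also nonnegative.

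In $\mathbb E\sum_{i\in Q}\Phi_i$, drop the terms with $j\notin Q$, replace each $\varphi(\cdot-\alpha)$ by $\tilde\varphi$, and add the terms $j=i$. The last two steps cost at most $CR|Q|$, because $\|\nabla\varphi\|_1=2\pi R$, $\tilde\varphi(0)\le C\ln R$ and $\rho^{(1)},\rho^{(2)}\le1$. Expand $\tilde\varphi$ in a Fourier series of period $L_Q+R+2$ and keep only the zero mode. This gives

$$
\frac1{|Q|}\,\mathbb E\sum_{i\in Q}\Phi_i\ge\frac{\kappa\bar\nu^2R^2}{8\pi}-CR. \tag{9}
$$

Call particle $i$ *crowded* if $\Phi_i>R^2/4+R$, and let $\eta|Q|$ be the mean number of crowded particles in $Q$. The bounds on $\rho^{(2)}$ and $\rho^{(3)}$ give $\mathbb E\sum_{i\in Q}\Phi_i^2\le CR^4|Q|$. By the Schwarz inequality, the left side of (9) is at most $\bar\nu R^2/8\pi+CR+CR^2\sqrt\eta$. Therefore

$$
\bar\nu\le\kappa^{-1}+C\big(R^{-1}+\sqrt\eta\big). \tag{10}
$$

It remains to bound $\eta$. Call a particle *regular* if there are at most $R^3$ marked points within distance $R$ of it, and they are at least $R^{-2}$ apart. The bounds on $\rho^{(2)}$ and $\rho^{(3)}$ show that the mean number of irregular particles in $Q$ is at most $C|Q|/R$.

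Suppose that particle 1 is regular and crowded. Measure positions from it, and write $|\Psi(z_1+\zeta,z_2,\dots)|=|f(\zeta)|e^{-|\zeta|^2/4}$ with $f$ entire. Form the product

$$
\beta(\zeta)=\prod_{|\lambda|<R}\frac{R(\zeta-\lambda)}{R^2-\bar\lambda\zeta}
$$

over the marked points. It has modulus one on $|\zeta|=R$, and $|\beta(0)|=e^{-\Phi_1}$. The residue theorem gives

$$
f(0)=\beta(0)\oint_{|\zeta|=R}\frac{f(\zeta)\,d\zeta}{2\pi i\,\zeta\,\beta(\zeta)}-\sum_{|\lambda|<R}\frac{\beta(0)f(\lambda)}{\lambda\,\beta'(\lambda)} .
$$

We have $|\beta(0)/\lambda|\le1/R$, and regularity bounds $1/|\beta'(\lambda)|$ by a constant depending only on $R$. With the other coordinates suppressed, it follows that

$$
|\Psi(z_1)|^2\le2e^{-2R}\int_0^{2\pi}\frac{d\theta}{2\pi}\,|\Psi(z_1+Re^{i\theta})|^2+C_R\sum_{|\lambda|<R}|\Psi(z_1+\lambda)|^2 .
$$

Multiply by $N$ and integrate over the configurations in which particle 1 is in $Q$, regular and crowded. The first term contributes at most $2e^{-2R}|Q|$. In the second, the points with $\alpha=0$ contribute nothing, by antisymmetry. The others give the density of pairs with separations in $S$, integrated over a neighborhood of $Q$. Hence

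$$
\eta\le C/R+C_R\big(\langle Y_S(Q)\rangle+L_Q^{-1}\big).
$$

Insert this in (10), choose $R$ large, and use $\sqrt y\le\epsilon+y/4\epsilon$. For large $L_Q$ we obtain (8).

To apply (8), we pass to a limit in which the operators commute. The $\nu(Q)$ and $Y_s(Q)$ are uniformly bounded. By the Gaussian decay of the anticommutator, their commutators have norm $O(1/|Q|)$. So does the change in a product under normal ordering.

Take any sequence of states and growing squares, allowing also an average over the position of $Q$. Modulo operator sequences whose norm tends to zero, $\nu(Q)$ and the $Y_s(Q)$ generate a commutative algebra. By the spectral theorem, their joint moments converge along a subsequence to those of bounded random variables $x,y_1,\dots,y_n\ge0$. These obey (8) for every $\delta$. Almost surely, then,

$$
y_s=0\ \Rightarrow\ x\le\frac1m,\qquad\qquad y_s=y_t=0\ \ (s\ne t)\ \Rightarrow\ x\le\frac1{2m-1}. \tag{11}
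$$

Suppose that (4) failed for every $c>0$. Take $Q$ to be the whole torus, along a sequence of ground states for which the left side of (4) tends to zero. Property $(n)$ gives $\langle:\!\prod_sY_s\!:\rangle=0$, so some $y_s$ vanishes almost surely. The failure of (4) makes all the $y_s$ equal. They therefore all vanish, and (11) contradicts $\nu\ge1/(2m-1)+\delta$. This proves (4). The rest of (C) follows from $Y_s\Psi_s=0$ and (8) with $S=S_s\cup S_t$.

The same limit separates the sectors. The bounded operator $W_s=\ :\!\prod_{t\ne s}Y_t\!:$ annihilates $\Psi_t$ for $t\ne s$. Along any sequence of normalized states $\Psi_s$ we have $y_s=0$ and $x=1/m$, so (11) makes all the other $y_t$ positive. Thus $\langle W_s\rangle\ge c$ in these states for large $L$. For $\Psi=\sum_s\Psi_s$ this yields

$$
c\|\Psi_s\|^2\le\langle\Psi_s|W_s|\Psi_s\rangle=\langle\Psi|W_s|\Psi\rangle\le C\|\Psi\|^2. \tag{12}
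$$

The sectors are linearly independent, and the degeneracy is $mn$.

To finish (B), define for any normalized state

$$
w(r_1,\dots,r_n)=\frac1A\int d^2t\,\Big\langle:\prod_sD_s(t+r_s):\Big\rangle\le p^n .
$$

Its integral over the region $|r_s|<b$ is $\langle H\rangle/A$. The function $e^{\sum|r_s|^2}w$ is the squared norm of a vector-valued entire function, so its logarithm is subharmonic. About any point, apply the mean-value inequality on a ball containing that region. Use concavity of the logarithm in the region and $w\le p^n$ outside it. On any fixed bounded set we find

$$
w\le C'(\langle H\rangle/A)^{\gamma},
$$

where $C'$ and $\gamma>0$ depend on the set but not on $L$ or the state.

Suppose that $\langle H\rangle/A\to0$ along a sequence with $\nu\ge1/m+\delta$. We can let $Q$ grow so slowly that the position average of $\langle:\!\prod_sY_s(Q)\!:\rangle$ tends to zero. Then $\prod_sy_s=0$ almost surely, and (11) gives $x\le1/m$. But the mean of $x$ is at least $1/m+\delta$. This contradiction proves (B).

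We now show that the ground states are not crystals. The method is Mermin's [13], which has been extended to the isotropic plasma [14]. Our plasma has an anisotropic interaction with singularities away from the origin, so we give all the estimates.

By (12) and the triangle inequality for $\|\rho_q\Psi\|$, it suffices to prove (5) for one $\Psi_s$. From (3),

$$
|\Psi_s|^2\propto|F_s(Z)|^2e^{-m\pi|Z|^2/A}\,e^{-U},\qquad U=\sum_{i<j}v(z_{ij}),
$$

$$
v(z)=\frac1A\sum_{q\ne0}\hat v(q)e^{iq\cdot z},\qquad \hat v(q)=\frac{4\pi}{q^2}\Big(1+\sum_{\alpha\in S_s}\cos q\cdot\alpha\Big).
$$

Averaging over a common translation of all the particles removes the periodic factor in $Z$ and leaves $|\rho_q|^2$ unchanged. We may therefore take averages with the weight $e^{-U}$. This weight inherits the bounds $\rho^{(k)}\le1$. It also obeys

$$
\rho^{(2)}(r+z,r)\le C|z-\alpha|^2,\qquad\alpha\in S_s\cup\{0\}. \tag{13}
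$$

Indeed, the vector $\psi(r+z)\psi(r)\Psi_s$ is bounded, is analytic in $z$ apart from a phase and a Gaussian, and vanishes at $z=\alpha$. The Schwarz lemma gives (13).

Put $I(q)=\langle|\rho_q|^2\rangle/N^2\le1$. Multiply by a Gaussian centered at $q$, sum over wave vectors, and use $\rho^{(2)}\le1$ in real space. This gives, uniformly in $q$,

$$
\sum_{|k|\le1}I(q+k)\le C. \tag{14}
$$

Choose a smooth radial cutoff $0\le\xi(q)\le1$ that equals one near the origin and vanishes for $|q|\ge1/a$. Split $v=v_1+v_2$, with $\hat v_1=\xi\hat v\ge4\pi\xi/q^2$. Then $v_2$ is the periodization of a fixed function that has logarithmic singularities on $S_s\cup\{0\}$ and decays rapidly with all its derivatives. Up to a constant,

$$
U=\frac1{2A}\sum_{q\ne0}\hat v_1(q)|\rho_q|^2+\sum_{i<j}v_2(z_{ij}). \tag{15}
$$

Compare the plasma with a trial distribution. Divide the torus into $N$ cells of equal area and bounded diameter, put one particle uniformly in each, and permute the labels at random. The entropy of this distribution is at least $N\ln A-N$, while no distribution has entropy above $N\ln A$. It has $\langle|\rho_q|^2\rangle\le CNq^2$ for $q\ne0$, so the mean of the first term of (15) is at most $CN$. The mean of the second term is $O(N)$ in both distributions, since both have $\rho^{(2)}\le1$.

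The plasma minimizes energy minus entropy. Its mean value of the first term is therefore also at most $CN$. Together with (14), this gives

$$
\sum_{0<|q|\le1+1/a}\frac{I(q)}{q^2}\le C. \tag{16}
$$

For an allowed wave vector with $0<|k|\le1$, let $e$ be a unit vector perpendicular to $k$. Introduce the shear $X=\sum_je^{ik\cdot z_j}\,e\cdot\nabla_j$. It has no divergence, and $e^{-U}$ is smooth. Integration by parts gives $\langle XO\rangle=\langle O\,XU\rangle$ for smooth $O$, and

$$
\langle|XU|^2\rangle=\langle\bar XXU\rangle=\Big\langle\sum_{i\ne j}(1-\cos k\cdot z_{ij})\,\partial_e^2v(z_{ij})\Big\rangle, \tag{17}
$$

with derivatives taken away from the singularities. The part of (17) due to $v_2$ is at most $CNk^2$, because (13) cancels the inverse-square singularities.

The part due to $v_1$ is

$$
\frac{N^2}{A}\sum_q\Big[\tfrac12\tau(q+k)+\tfrac12\tau(q-k)-\tau(q)\Big]I(q),\qquad \tau(q)=(e\cdot q)^2\hat v_1(q),\quad\tau(0)=0.
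$$

The bracket vanishes at $q=0$, since $e\cdot k=0$. It also vanishes for $|q|>1+1/a$. Elsewhere its modulus is at most $Ck^2/q^2$. For $|q|<2|k|$ this holds because $\tau$ is bounded, and for $|q|\ge2|k|$ because $|\nabla^2\tau|\le C/q^2$ for all second derivatives. By (16) we conclude that

$$
\langle|XU|^2\rangle\le CNk^2 .
$$

Now take $O=\rho_q\rho_{-q-k}$. Then

$$
XO=i(e\cdot q)\big(|\rho_{q+k}|^2-|\rho_q|^2\big),\qquad\langle|O|^2\rangle\le N^4I(q+k).
$$

The Schwarz inequality gives

$$
(e\cdot q)^2\,[I(q)-I(q+k)]^2\le CNk^2\,I(q+k).
$$

Let $\bar q=\min(|q|,1)$, and keep only those $k$ with $|e\cdot q|\ge|q|/2$. Either $I(q+k)\ge I(q)/2$, or the square bracket exceeds $I(q)/2$. Since $Nk^2\ge2\pi/m$, in both cases

$$
I(q+k)\ge c\,\frac{\bar q^{\,2}I(q)^2}{Nk^2}.
$$

The sum of $1/Nk^2$ over these $k$ is at least $c\ln N$. Hence (14) gives $\bar q^{\,2}I(q)^2\le C/\ln N$. Also $I(q)\le C\bar q^{\,2}$, by (16) and $I\le1$. Combining the two bounds yields $I(q)^3\le C/\ln N$, which proves (D).

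The Hall conductance follows from the explicit form of the states. In the formula of Niu, Thouless and Wu [15], it is $e^2/h$ times the Chern number of the ground-state bundle over the boundary twists, divided by the rank. For the Laughlin states the rank is $m$ and the Chern number is one [15,16]. Sending $a$ continuously to zero in (3) deforms sector $s$ into the Laughlin bundle. The rank never drops, because $\Delta P_s$ never vanishes identically. Each sector therefore has Chern number one and conductance $e^2/mh$. Their direct sum has the same ratio of Chern number to rank. This completes (A) and the theorem.

For $m=5$ and $m=7$, the pair factors in the disc are $z(z^4-\alpha^4)$ and $z(z^6-\alpha^6)$. These are the four- and six-fold states proposed in Ref. [2]. The theorem makes them ground states of interactions with $4n$- and $6n$-fold axes. In general, a symmetry of order $n(m-1)$ is broken to one of order $m-1$. There is no restriction on $a$, so the zeros may be split by an arbitrarily small amount.

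The number $n$ can be as large as we please, but full isotropy is incompatible with exact selection of these wavefunctions. Suppose that (1) is an eigenstate of a Hamiltonian that conserves angular momentum. Each homogeneous component of its polynomial is then an eigenstate with the same energy. The component of highest degree is Laughlin's. So no isotropic Hamiltonian has (1) as an exact ground state lying below the Laughlin state, and the same holds for every $m$.

We have not shown that the Coulomb interaction in a quantum well favors BRS, nor settled the isotropic two-body models of Refs. [6,7]. We have not proved a spectral gap uniform in $L$; the recent gap theorem for Haldane's pseudopotential [17] does not cover (2). The bound (5) excludes positional long-range order, but it allows a slow decay of positional correlations.

For detection, the theorem points to the pair correlation function. In sector $s$ it vanishes at the separations $S_s$, while its sum over each rotated polygon $S_t$ stays bounded away from zero however large the sample is. The order parameter in (4) thus involves only pair separations of one fixed length, and it could be estimated from images of the particle positions.
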